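\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fE}{\mathfrak{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Monogenic imaginary cyclic fields]{Monogenic Imaginary Cyclic Fields and a Conjecture of Gallas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasse asked which number fields have a ring of integers of the form $\Z[\theta]$. We answer this question for imaginary cyclic fields of every degree and conductor. Apart from the quadratic fields there are three families, each of index at most two in a cyclotomic field. We also determine the monogenic abelian fields of prime power conductor and degree at least four, which proves a conjecture of Gallas on Gaussian periods. Along the way we obtain a restriction on monogenic Galois CM fields that does not require the Galois group to be abelian.
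\end{abstract}

\maketitle

\section{Introduction}
A number field $K$ is called \emph{monogenic} if its ring of integers $\OO_K$ equals $\Z[\theta]$ for some $\theta$. Dedekind found the first field without this property, and in the 1960s Hasse asked for an arithmetic description of the fields that have it (see \cite{EG} for the history). Let $\zeta_N:=e^{2\pi i/N}$. The standard examples are the quadratic fields, the cyclotomic fields $\Q(\zeta_N)$ and their real subfields $\Q(\zeta_N+\zeta_N^{-1})$. Shah and Nakahara \cite{SN} showed that $\Q(\zeta_N-\zeta_N^{-1})$ is also monogenic when $N=2^a\geq 8$ or $N=4p^a$ with $p$ an odd prime.

For abelian fields, the results on Hasse's problem are best arranged by the degree $n$.

When $n=3$, infinitely many cyclic fields are monogenic and infinitely many are not \cite{DK}. When $n=4$, Gras \cite{G1} gave a criterion for cyclic fields and found that just two imaginary ones are monogenic, namely
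\begin{equation*}
\Q(\zeta_5) \qquad\text{and}\qquad \Q(\zeta_{16}-\zeta_{16}^{-1}).
\end{equation*}

When $n\geq5$ is prime, Gras \cite{G2} proved that a cyclic field of degree $n$ is monogenic only if it is $\Q(\zeta_p+\zeta_p^{-1})$ with $p=2n+1$ prime. She also proved \cite{G3} that there are finitely many monogenic abelian fields of any given degree prime to $6$.

For imaginary abelian fields of conductor prime to $6$, Ranieri \cite{R} showed that either a generator $\theta$ is an integer translate of a root of unity, or $\theta+\bar\theta$ is an odd integer. This extended earlier work on cyclotomic fields, such as \cite{GR}. He went on to obtain a finiteness theorem in the degrees $n=2d$, where $d>1$ is prime to $6$. Our main result classifies the monogenic imaginary cyclic fields with no condition on the degree or the conductor.

\begin{theorem}\label{thm_main}
An imaginary cyclic field of degree $n>2$ is monogenic if and only if it is one of the following:
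\begin{enumerate}
\item $\Q(\zeta_{p^a})$, with $p$ an odd prime and $a\geq1$;
\item $\Q(\zeta_{4p^a}-\zeta_{4p^a}^{-1})$, with $p\equiv3\pmod4$ a prime and $a\geq1$;
\item $\Q(\zeta_{2^a}-\zeta_{2^a}^{-1})$, with $a\geq4$.
\end{enumerate}
\end{theorem}

\noindent Thus such a field exists in degree $n>2$ exactly when $n$ is the value of Euler's function $\phi$ at a prime power.

A related question concerns Gaussian periods, real or imaginary. Let $p=ef+1$ be a prime, let $H\subset\F_p^*$ be the subgroup of order $f$, and put
\begin{equation*}
\eta:=\sum_{x\in H}\zeta_p^{\,x}.
\end{equation*}
Then $\Q(\eta)$ is the subfield of $\Q(\zeta_p)$ of degree $e$. After a computer search covering $4\leq e\leq250$, Gallas \cite{Ga} proposed the following.

\begin{conj}\label{conj_G}
If $e\geq4$, then $\Z[\eta]$ is the ring of integers of $\Q(\eta)$ only for $f=1$ and $f=2$.
\end{conj}

\begin{theorem}\label{thm_G}
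Conjecture \ref{conj_G} holds. In fact, if $e\geq4$ and $f\geq3$ then $\Q(\eta)$ is not monogenic.
\end{theorem}

We do not settle Hasse's problem for all abelian fields. In particular, real cyclic fields whose conductor is not a prime power are not classified here, and non-cyclic fields are treated only under the hypotheses of Section 4.

The proofs build on three earlier techniques. Reducing norms of units modulo a totally ramified prime is the method of Gras \cite{G2,G3}. The use of Galois invariant ideals goes back to Payan \cite{P}, and comparing a difference of conjugates with its complex conjugate is the approach of \cite{GR,R}. We turn the resulting congruences into inclusions of sumsets in subgroups of $\F_p^*$. An inequality of Hanson and Petridis \cite{HP} then deals with all degrees at once.

Section 2 collects what we need on ramification, invariant ideals and sumsets. Section 3 studies the position of the conjugates of a generator in a CM field. In Section 4 we prove two theorems on totally ramified primes, the first of which contains Theorem \ref{thm_G}. We deduce Theorem \ref{thm_main} in Section 5.

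\section{Preliminaries}
In what follows $K\subset\mathbb{C}$ is a Galois extension of $\Q$ of degree $n>1$ with group $G$. For a prime ideal $\fp$ of $\OO_K$ above $p$, we write $v_\fp$ for the normalised valuation and $I_\fp$ for the inertia group. The prime $p$ is totally ramified when $I_\fp=G$. By Minkowski's theorem the inertia groups generate $G$. If $K$ is abelian, then $I_\fp$ depends only on $p$ and is a quotient of $\Z_p^*$, and we also denote it by $I_p$.

\subsection{Generators and Ramification}
The first lemma supplies all the examples that we need beyond the cyclotomic fields.

\begin{lemma}\label{lem_examples}
Let $\zeta$ be a root of unity and $\theta=\zeta\pm\zeta^{-1}$. If $\zeta\notin\Q(\theta)$, then $\Z[\theta]$ is the ring of integers of $\Q(\theta)$.
\end{lemma}

\begin{proof}
Since $\zeta^2=\theta\zeta\mp1$, we have $\Z[\zeta]=\Z[\theta]+\Z[\theta]\zeta$. The elements $1$ and $\zeta$ are linearly independent over $\Q(\theta)$, so $\Z[\zeta]\cap\Q(\theta)=\Z[\theta]$.
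\end{proof}

For $g\in G$ with $g\neq1$, let $\fE_g$ be the ideal generated by the elements $gx-x$ with $x\in\OO_K$, and put
\begin{equation*}
i_\fp(g):=v_\fp(\fE_g).
\end{equation*}
This number is positive exactly when $g\in I_\fp$, and it is then the usual ramification number of \cite[Chapter IV]{S}.

\begin{prop}\label{prop_ram}
Let $g\in I_\fp$ with $g\neq1$.
\begin{enumerate}
\item If the order of $g$ is not a power of $p$, then $i_\fp(g)=1$.
\item Let $K$ be abelian and $p$ odd, so that $I_p$ is cyclic of order $e_0p^s$ with $e_0\mid p-1$. If $g$ has order $p^j$, then
\begin{equation*}
i_\fp(g)=1+e_0\,\frac{p^{s-j+1}-1}{p-1}.
\end{equation*}
\item Let $K$ be cyclic and $p=2$, so that $|I_2|=2^s$. If $8$ does not divide the conductor, then $s=1$. If $8$ divides the conductor and $g$ has order $2^j$, then $i_\fp(g)=1+2^{s-j+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because the wild inertia group is a $p$-group. For abelian $K$, the upper ramification group of index $k\geq1$ is the image of $1+p^k\Z_p$, and the jumps are integers \cite[Chapter IV, \S\S3--4]{S}. In (2) the positive upper jumps are therefore $k=1,\dotsc,s$, and the corresponding lower jumps are $e_0(1+p+\dotsb+p^{k-1})$. In (3), if $8$ does not divide the conductor then $I_2$ is a quotient of $(\Z/4\Z)^*$. Otherwise the upper jumps are $k=2,\dotsc,s+1$, and the lower jumps are $2^{k-1}$. In each case the order drops by a factor $p$ at every positive jump, which gives the formulas.
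\end{proof}

Whenever $\OO_K=\Z[\theta]$, we write
\begin{equation*}
d_g:=g\theta-\theta .
\end{equation*}

\begin{lemma}\label{lem_diff}
Let $\OO_K=\Z[\theta]$ and let $g,h\in G$ with $g\neq1$.
\begin{enumerate}
\item The ideal $\fE_g$ is generated by $d_g$.
\item If $g$ and $h$ commute, then $h\fE_g=\fE_g$, so $h(d_g)/d_g$ is a unit.
\item If $g$ and $h$ generate the same subgroup, then $d_h/d_g$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $d_g$ divides $F(g\theta)-F(\theta)$ for every $F\in\Z[X]$. Part (2) follows from $h\fE_g=\fE_{hgh^{-1}}$. For (3), every power of $g$ acts trivially modulo $\fE_g$, so $\fE_h\subset\fE_g$, and the reverse inclusion holds by symmetry.
\end{proof}

Suppose that $p$ is totally ramified. Then $\OO_K/\fp=\F_p$. If $v_\fp(\pi)=1$, the map
\begin{equation*}
\xi:G\to\F_p^*,\qquad \xi(g):=g\pi/\pi \bmod \fp,
\end{equation*}
is a homomorphism which does not depend on $\pi$, and its kernel is a $p$-group. For $d\mid p-1$, let $\mu_d$ be the subgroup of $\F_p^*$ of order $d$. When $p\nmid n$, the map $\xi$ is an isomorphism from $G$ onto $\mu_n$. The next lemma records the congruences behind Gras's method.

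\begin{lemma}\label{lem_cong}
Let $\OO_K=\Z[\theta]$ and let $p$ be totally ramified. The following congruences hold modulo $\fp$.
\begin{enumerate}
\item $gx/x\equiv\xi(g)^{v_\fp(x)}$ for $x\in K^*$ and $g\in G$.
\item If $u$ is a unit of a subfield $L$ of degree $m$, then $N_{L/\Q}(u)\equiv u^m$, and hence $u^{2m}\equiv1$.
\item If $\xi(h)\neq1$, then $d_g/d_h\equiv(\xi(g)-1)/(\xi(h)-1)$.
\item If $\sigma\in G$ has order $p$ and $1\leq j\leq p-1$, then $d_{\sigma^j}/d_\sigma$ is a unit congruent to $j$.
\end{enumerate}
In particular, if $p\mid n$ then $p-1\mid 2n$.
\end{lemma}

\begin{proof}
Parts (1) and (2) hold because $G$ acts trivially on $\OO_K/\fp$, and because $N_{L/\Q}(u)=\pm1$.

For (3), choose $r\in\Z$ with $\theta\equiv r\pmod\fp$. If $\theta-r$ were in $\fp^2$, then $\OO_K/\fp^2$ would be a quotient of $\Z/p\Z$, although it has $p^2$ elements. So we may take $\pi=\theta-r$, and then $d_g/\pi\equiv\xi(g)-1$.

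For (4), we have $\xi(\sigma)=1$ and
\begin{equation*}
\frac{d_{\sigma^j}}{d_\sigma}=\sum_{k=0}^{j-1}\frac{\sigma^k(d_\sigma)}{d_\sigma}\equiv j
\end{equation*}
by (1). This quotient is a unit by Lemma \ref{lem_diff} (3). If $p\mid n$ then such a $\sigma$ exists, and (2) gives $j^{2n}=1$ for all $j\in\F_p^*$.
\end{proof}

\subsection{Invariant Ideals}
Let $\PP$ be the group of $G$-invariant principal fractional ideals of $K$, modulo those generated by rational numbers. If $\fq$ has ramification index $e$, then $v_\fq$ induces a homomorphism $\PP\to\Z/e\Z$. The following count is classical.

\begin{lemma}\label{lem_P}
If $K$ is cyclic, and is imaginary or of odd degree, then $|\PP|=n$.
\end{lemma}

\begin{proof}
Let $U=\OO_K^*$. Hilbert's Theorem 90 gives $\PP\cong H^1(G,U)$. The Herbrand quotient $|\widehat H^0(G,U)|/|H^1(G,U)|$ equals $2/n$ for imaginary $K$ and $1/n$ for real $K$ \cite[Chapter IX, \S4]{L}. Finally, $\widehat H^0(G,U)=\{\pm1\}/N_{K/\Q}(U)$ has order $2$ if $K$ is imaginary and order $1$ if $n$ is odd.
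\end{proof}

In a monogenic field all the ideals $\fE_g$ are principal, so this count limits the ramification.

\begin{prop}\label{prop_other}
Let $K$ be a monogenic cyclic field of degree $n>2$ which is imaginary or of odd degree. Suppose that the odd prime $p$ is totally ramified.
\begin{enumerate}
\item The conductor of $K$ is not divisible by $8$.
\item If $q\neq p$ is an odd ramified prime, then $q$ is totally ramified, and either $\gcd(pq,n)=1$ or $n=3$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem_diff}, each $\fE_g$ has a class in $\PP$. Let $\gamma$ generate $G$. By Proposition \ref{prop_ram}, $i_\fp(\gamma)$ equals $2$ if $n$ is a power of $p$, and $1$ otherwise. In both cases it is prime to $n$. So Lemma \ref{lem_P} shows that $\fE_\gamma$ generates $\PP$, and that $v_\fp:\PP\to\Z/n\Z$ is an isomorphism.

Let $q$ be a prime with ramification index $e$, where $1<e<n$. Let $\fq$ lie above $q$ and let $\tau$ generate $I_q$. Since $i_\fq(\gamma)=0$, the map $v_\fq:\PP\to\Z/e\Z$ is zero, and so $e\mid i_\fq(\tau)$. If $q$ is odd, then $i_\fq(\tau)=1$, or $i_\fq(\tau)=2$ with $e$ odd. If $q=2$ and $8$ divides the conductor, then $i_\fq(\tau)=3$ with $e$ even. None of these is possible. Hence every odd ramified prime is totally ramified, and so is $2$ if $8$ divides the conductor.

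Suppose that $8$ divides the conductor. Then $n$ is a power of $2$. Let $\iota\in G$ have order $2$. As $i_\fp(\iota)=i_\fp(\gamma)=1$, the ideals $\fE_\iota$ and $\fE_\gamma$ have the same class. Their valuations above $2$ are $n+1$ and $3$, so $n\mid2$. This contradiction proves (1).

For (2), the roles of $p$ and $q$ are now symmetric, so it is enough to show that $p\mid n$ implies $n=3$. Write $n=e_0p^s$ with $s\geq1$, and let $\sigma$ have order $p$. Then $i_\fq(\sigma)=i_\fq(\gamma)=1$. Since $v_\fq$ is also an isomorphism, $\fE_\sigma$ and $\fE_\gamma$ have the same class. Therefore
\begin{equation*}
1+e_0\,\frac{p^s-1}{p-1}=i_\fp(\sigma)\equiv i_\fp(\gamma)\pmod n.
\end{equation*}
Both sides lie between $1$ and $n$, so they are equal. As $i_\fp(\gamma)\leq2$, we get $e_0=s=1$ and $n=p$. Lemma \ref{lem_cong} now gives $p-1\mid2p$, so $n=p=3$.
\end{proof}

\subsection{Sumsets}
We use the following result from \cite{HP}.

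\begin{theorem}[Hanson, Petridis]\label{thm_HP}
Let $p$ be a prime and let $d$ be a divisor of $p-1$ with $d<p-1$. If $A,B\subset\F_p$ satisfy $A+B\subset\mu_d\cup\{0\}$, then
\begin{equation*}
|A|\,|B|\leq d+|B\cap(-A)|.
\end{equation*}
\end{theorem}

\section{Generators in CM Fields}
In this section $K$ is a Galois CM field and $\OO_K=\Z[\theta]$. Thus complex conjugation $c$ is a central element of order $2$ in $G$. We write $K^+$ for its fixed field, and $E$ for the subfield generated by the roots of unity in $K$. The first result is a weak form of Ranieri's dichotomy \cite{R} which needs no assumption on $G$ or on the primes $2$ and $3$.

\begin{prop}\label{prop_CM}
Suppose that $\theta+\bar\theta\notin\Z$. Then $[K:E]\leq2$. If moreover $E=\Q(\zeta_{p^a})$ with $p$ an odd prime and $a\geq1$, then $K=E$.
\end{prop}

\begin{proof}
Let $x$ and $y$ be distinct conjugates of $\theta$. Since $x$ also generates $\OO_K$, Lemma \ref{lem_diff} (2) shows that $(\bar y-\bar x)/(y-x)$ is a unit. All its conjugates have absolute value $1$, because $c$ is central. So it is a root of unity.

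Let $x,y,z$ be three conjugates which are not collinear, and put $s=(z-x)/(y-x)$. By the above, $\bar s=\alpha s$ and $\bar s-1=\beta(s-1)$ for roots of unity $\alpha,\beta\in K$. Then
\begin{equation*}
(\alpha-\beta)s=1-\beta,
\end{equation*}
and $\beta\neq1$ because $s$ is not real. Hence $s\in E$.

The conjugates do not all lie on the vertical line through $\theta$ and $\bar\theta$, since $\theta+\bar\theta$ would then be fixed by $G$. Any conjugate $z$ off this line satisfies $z-\theta\in E\,d_c$. If $z'\neq\theta$ is a conjugate on the line, then $\theta,z,z'$ are not collinear, so $z'-\theta\in E\,(z-\theta)=E\,d_c$. Thus all the conjugates lie in $\theta+E\,d_c$, and so does their average $r=\Tr(\theta)/n\in\Q$. Putting $\varphi=\theta-r$, we obtain
\begin{equation*}
z_g:=g\varphi/\varphi\in E\qquad(g\in G).
\end{equation*}
On $H=\Gal(K/E)$, the map $h\mapsto z_h$ is an injective homomorphism, so its values are roots of unity. Moreover
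\begin{equation*}
z_cz_h\varphi=hc\varphi=ch\varphi=\bar z_hz_c\varphi .
\end{equation*}
Hence $z_h=\pm1$, and $|H|\leq2$.

Now let $E=\Q(\zeta_{p^a})$, and suppose that $H=\{1,h\}$ with $h\neq1$. Then $h\varphi=-\varphi$, so $t=2r=\theta+h\theta$ is an integer and $d_h=-2\varphi$. It follows that $z_c=\overline{d_h}/d_h$ is a root of unity. It is not $1$, as $\theta$ is not real, and it is not $-1$, as $\theta+\bar\theta\notin\Q$.

We use twice the fact that a root of unity $\zeta\equiv1\pmod2$ is $\pm1$. Indeed, $(\zeta-1)/2$ would otherwise be a non-zero algebraic integer with all conjugates inside the unit circle. If $t$ is odd, then $2\varphi=2\theta-t$ is prime to $2$, and the identity $2\varphi(z_c-1)=2d_c$ gives $z_c\equiv1\pmod2$. This is impossible. So $t$ is even, and after translating $\theta$ by an integer we have $\varphi=\theta$ and $h\theta=-\theta$.

Let $g\notin H$. The inertia groups above $2$ lie in $H$, since $2$ is unramified in $E$. So $d_g$ is prime to $2$, and
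\begin{equation*}
d_{gh}=-g\theta-\theta\equiv d_g\pmod 2.
\end{equation*}
The roots of unity $\overline{d_{gh}}/d_{gh}$ and $\overline{d_g}/d_g$ are therefore congruent modulo $2$, and so agree up to sign. Thus
\begin{equation*}
-\frac{d_{gh}}{d_g}=\frac{z_g+1}{z_g-1}
\end{equation*}
is real or purely imaginary. In the first case $z_g$ is real and $g$ fixes $\bar\theta/\theta$. In the second case $|z_g|=1$ and $g$ fixes $\theta\bar\theta$. The elements of $H$ fix both numbers. A group is not the union of two proper subgroups, and $\bar\theta/\theta=z_c\notin\Q$. Hence $\theta\bar\theta\in\Z$.

The elements of $\Z[\theta]$ fixed by $h$ form the ring $\Z[\theta^2]$, so $\OO_E=\Z[\theta^2]$. By Lemma \ref{lem_diff} (1), applied to two generators of $\OO_E$, the element
\begin{equation*}
\bar\theta^2-\theta^2=\theta^2(z_c^2-1)
\end{equation*}
generates the same ideal as $\zeta_{p^a}^{-1}-\zeta_{p^a}$, namely the prime ideal above $p$. The factor $z_c^2-1$ is not a unit, because $z_c^2$ is a root of unity of $p$-power order. So $\theta$ is a unit and $\theta\bar\theta=1$. Then $\theta$ is a root of unity, contradicting $K\neq E$.
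\end{proof}

Next suppose that $t=\theta+\bar\theta$ is an integer. After translating $\theta$ we may take $t\in\{0,1\}$, and we set
\begin{equation}\label{for_lambda}
\kappa:=1+t,\qquad \lambda:=\kappa\theta-t .
\end{equation}
Then $\bar\lambda=-\lambda$ and $d_c=-2\lambda/\kappa$. If $\kappa=2$, then $\lambda$ is prime to $2$.

\begin{lemma}\label{lem_line}
In this situation, for every $g\in G$ the number
\begin{equation}\label{for_ag}
a_g:=\frac{d_g}{\lambda}=\frac1\kappa\Bigl(\frac{g\lambda}{\lambda}-1\Bigr)
\end{equation}
is an algebraic integer in $K^+$. Every prime ideal dividing $\lambda$ has inertia group $G$.
\end{lemma}

\begin{proof}
The quotient $g\lambda/\lambda=g(d_c)/d_c$ is real, and it is a unit by Lemma \ref{lem_diff} (2). So $a_g\in K^+$, and both $\kappa a_g$ and $\lambda a_g$ are integral. As $\kappa$ and $\lambda$ are coprime, $a_g$ is integral. Hence a prime ideal dividing $\lambda$ divides every $d_g$.
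\end{proof}

\section{Totally Ramified Primes}
We state the results of this section first and prove them afterwards. The first one covers real and imaginary fields alike.

\begin{theorem}\label{thm_pp}
Let $K$ be an abelian field of degree $n\geq4$ whose conductor is a prime power $p^a$. Then $K$ is monogenic if and only if $[\Q(\zeta_{p^a}):K]\leq2$.
\end{theorem}

\noindent Theorem \ref{thm_G} is the case $a=1$, since $\Q(\eta)$ has degree $e$ and index $f$ in $\Q(\zeta_p)$.

\begin{theorem}\label{thm_odd}
Let $K$ be a monogenic Galois CM field of degree $n>2$, and suppose that $K/K^+$ is ramified above an odd prime $p$. Then $p$ is totally ramified in $K$, and $n=\phi(p^a)$ for some $a\geq1$. If $K$ is abelian or $a=1$, then $K=\Q(\zeta_{p^a})$.
\end{theorem}

\noindent The ramification hypothesis cannot be dropped, as $\Q(\zeta_{15})$ shows. It is easy to check for an abelian field of degree $2d$ with $d$ odd. There $c$ is the only element of order $2$, so it lies in every inertia group of even order. This gives the following.

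\begin{cor}
Let $K$ be an imaginary abelian field of degree $2d$, with $d>1$ odd, which contains neither $\sqrt{-1}$ nor $\sqrt{-2}$. Then $K$ is monogenic if and only if $K=\Q(\zeta_{p^a})$ for a prime $p\equiv3\pmod4$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm_pp}]
Put $\zeta=\zeta_{p^a}$. First let $p=2$, so that $a\geq3$. Since the conductor is $2^a$, the subgroup of $(\Z/2^a\Z)^*$ fixing $K$ does not contain $1+2^{a-1}$. It therefore meets the cyclic subgroup generated by $5$ trivially, and is generated by $1$, $-1$ or $2^{a-1}-1$. So the index is at most $2$, and $K$ is $\Q(\zeta)$ or $\Q(\zeta\pm\zeta^{-1})$. These fields are monogenic by Lemma \ref{lem_examples}.

Now let $p$ be odd. The subfields of index at most $2$ are $\Q(\zeta)$ and $\Q(\zeta+\zeta^{-1})$, and both are monogenic. Conversely, let $\OO_K=\Z[\theta]$. We have $n=e_0p^{a-1}$ with $e_0\mid p-1$, and the index is $(p-1)/e_0$. So we must show that $p-1\mid2n$. For $a\geq2$ this is part of Lemma \ref{lem_cong}.

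Let $a=1$. The only ramified prime is $p$, and it is totally and tamely ramified. Hence $d_g$ generates $\fp$ for every $g\neq1$. Fix $h\neq1$, and put $b=\xi(h)-1$ and $d=\gcd(2n,p-1)$. Applying Lemma \ref{lem_cong} (2) and (3) to the units $d_g/d_h$, we find that
\begin{equation*}
b^{-1}(x-1)\in\mu_d\qquad(x\in\mu_n,\ x\neq1).
\end{equation*}
As $\mu_n\subset\mu_d$, the set $A=b^{-1}\mu_n$ satisfies $A-A\subset\mu_d\cup\{0\}$. If $d<p-1$, then Theorem \ref{thm_HP} gives
\begin{equation*}
n^2\leq d+n\leq3n,
\end{equation*}
which is false for $n\geq4$. So $d=p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_odd}]
Let $\OO_K=\Z[\theta]$. By hypothesis $c\in I_\fp$ for some $\fp$ above $p$. Inertia at $\fp$ fixes every root of unity of order prime to $p$, so the only such roots in $K$ are $\pm1$. Thus $E=\Q$ or $E=\Q(\zeta_{p^a})$ for some $a\geq1$. If $\theta+\bar\theta\notin\Z$, then Proposition \ref{prop_CM} and $n>2$ give $K=\Q(\zeta_{p^a})$, and there is nothing more to prove.

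We may therefore use the notation \eqref{for_lambda}. Since $\fp$ divides $d_c=-2\lambda/\kappa$ and $p$ is odd, $\fp$ divides $\lambda$. By Lemma \ref{lem_line}, $p$ is totally ramified. In particular $n=e_0p^s$ with $e_0\mid p-1$.

\smallskip
\noindent\emph{Case 1: $p\mid n$.} Let $\sigma$ have order $p$. The units $d_{\sigma^j}/d_\sigma=a_{\sigma^j}/a_\sigma$ lie in $K^+$, which has degree $n/2$. By Lemma \ref{lem_cong} (2) and (4), $j^n=1$ for all $j\in\F_p^*$. So $e_0=p-1$ and $n=\phi(p^{s+1})$. If $K$ is not abelian, this is all that is claimed. If $K$ is abelian, then $G=I_p$ is cyclic. By Proposition \ref{prop_other}, the conductor is not divisible by $8$ and, as $n$ is even, no odd prime other than $p$ is ramified.

\smallskip
\noindent\emph{Case 2: $p\nmid n$.} Here $G\cong\mu_n$ is cyclic. By Proposition \ref{prop_other}, every odd ramified prime is totally and tamely ramified, and the conductor is not divisible by $8$. In particular $I_2\subset\{1,c\}$.

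Let $g\notin\{1,c\}$. Then $d_g$ generates the product of the prime ideals above the odd ramified primes. Each of these ideals divides $d_c$, and hence divides $\lambda$. So the algebraic integer $a_g=d_g/\lambda$ is a unit of $K^+$, and $v_\fp(\lambda)=1$. By \eqref{for_ag} and Lemma \ref{lem_cong} (1) and (2),
\begin{equation}\label{for_key}
(x-1)^n=\kappa^n\qquad(x\in\mu_n,\ x\neq\pm1)
\end{equation}
in $\F_p$.

We claim that $n=p-1$. Suppose not. Let $R\subset\mu_n$ contain one element from each pair $\pm x$, and put $A=\kappa^{-1}R$. Then $A-A\subset\mu_n\cup\{0\}$ by \eqref{for_key}, so Theorem \ref{thm_HP} gives
\begin{equation*}
\frac{n^2}{4}\leq n+\frac n2 .
\end{equation*}
Thus $n=4$ or $n=6$. If $n=4$, we take $x$ of order $4$ in \eqref{for_key} and get $-4=\kappa^4$. So $p$ divides $5$ or $20$, and $p=5$. If $n=6$, elements $x$ of orders $6$ and $3$ give $1=\kappa^6$ and $-27=\kappa^6$. So $p\mid28$, and $p=7$. In both cases $n=p-1$ after all, which proves the claim. The same argument applies to every odd ramified prime, so $p$ is the only one.

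\smallskip
It remains to identify $K$ in Case 2 and in the abelian part of Case 1. In both, $K$ is cyclic of degree $\phi(p^a)$ and belongs to a Dirichlet character $\psi\psi'$, where $\psi$ has $p$-power conductor and $\psi'$ has conductor $1$ or $4$. As $p$ is totally ramified, $\psi$ has order $\phi(p^a)$. So $\psi$ generates the character group of $(\Z/p^a\Z)^*$, and $\psi(-1)=-1$. Since $K$ is imaginary, $\psi'(-1)=1$. Hence $\psi'$ is trivial and $K=\Q(\zeta_{p^a})$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
For $p$ odd we can write $\zeta_{4p^a}=\pm i\zeta$, where $\zeta$ has order $p^a$. Then $\zeta_{4p^a}-\zeta_{4p^a}^{-1}=\pm i(\zeta+\zeta^{-1})$, and the square of this number generates $\Q(\zeta+\zeta^{-1})$. So
\begin{equation}\label{for_family}
\Q(\zeta_{4p^a}-\zeta_{4p^a}^{-1})=\Q(i,\zeta_{p^a}+\zeta_{p^a}^{-1}),
\end{equation}
which is cyclic for $p\equiv3\pmod4$. The fields in (1) are cyclotomic. Those in (2) and (3) have index $2$ in $\Q(\zeta_{4p^a})$ and $\Q(\zeta_{2^a})$, and are monogenic by Lemma \ref{lem_examples}.

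Conversely, let $K$ be an imaginary cyclic field of degree $n>2$ with $\OO_K=\Z[\theta]$. If some odd prime has even ramification index, then its inertia group contains $c$, and Theorem \ref{thm_odd} places $K$ in family (1). In view of \eqref{for_family}, the next two propositions complete the proof.

\begin{prop}\label{prop_two}
Suppose that every odd prime has odd ramification index in $K$. Then either $K$ is in family \textup{(3)}, or $K=L(i)$ with $L$ cyclic of odd degree $m\geq3$. In the second case $\OO_L=\Z[\varepsilon]$ for a unit $\varepsilon$ such that $\varepsilon+g\varepsilon$ is a unit for all $g\neq1$ in $\Gal(L/\Q)$.
\end{prop}

\begin{prop}\label{prop_L}
A field $L$ as in Proposition \ref{prop_two} equals $\Q(\zeta_{p^a}+\zeta_{p^a}^{-1})$ for some prime $p\equiv3\pmod4$ and some $a\geq1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop_two}]
The inertia groups generate $G$, so $I_2$ is the Sylow $2$-subgroup and contains $c$. The field $K$ contains no $\zeta_q$ with $q$ an odd prime, by hypothesis, and it does not contain $\zeta_8$, as it is cyclic. Hence $E\subset\Q(i)$. If $\theta+\bar\theta\notin\Z$, then Proposition \ref{prop_CM} gives $n=4$ and $i\in K$. This is impossible, because the only quadratic subfield of an imaginary cyclic quartic field is the real field $K^+$.

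So we may use the notation \eqref{for_lambda}. Since $c\in I_2$, the number $d_c=-2\lambda/\kappa$ is not prime to $2$. Therefore $\kappa=1$, $\lambda=\theta$ and $\bar\theta=-\theta$.

Suppose that $8$ divides the conductor, and let $\fq$ lie above $2$. By Proposition \ref{prop_ram} (3),
\begin{equation*}
v_\fq(2\theta)=i_\fq(c)=|I_2|+1=v_\fq(2)+1.
\end{equation*}
So $\fq$ divides $\theta$, and $2$ is totally ramified by Lemma \ref{lem_line}. Then $n$ is a power of $2$, and no odd prime ramifies. Among the fields of $2$-power conductor listed in the proof of Theorem \ref{thm_pp}, the imaginary cyclic ones of degree $n>2$ are those in family (3).

Otherwise $|I_2|=2$. Then $n=2m$ with $m\geq3$ odd, and the quadratic subfield of $K$ has conductor $4$. So $K=L(i)$ with $L=K^+$. No prime is totally ramified in $K$, so $\theta$ is a unit by Lemma \ref{lem_line}. Put $\varepsilon=\theta/i$, a unit of $L$. The real elements of $\Z[\theta]$ form the ring $\Z[\theta^2]=\Z[\varepsilon^2]$, and hence $\OO_L=\Z[\varepsilon]$.

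Finally, identify $\Gal(L/\Q)$ with $\Gal(K/\Q(i))$, and let $g\neq1$ belong to this group. The order of $gc$ is even and greater than $2$, so $gc$ lies in no inertia group. Thus $d_{gc}=-i(\varepsilon+g\varepsilon)$ is a unit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_L}]
We apply Section 2 to $L$ and its generator $\varepsilon$. Thus $d_g=g\varepsilon-\varepsilon$ for $g\in\Gamma:=\Gal(L/\Q)$. The prime $2$ is unramified in $L$, since $m$ is odd.

We first show that some prime is totally ramified. Put $\nu(g)=N_{L/\Q}(d_g)$. From $d_{g^{-1}}=-g^{-1}(d_g)$ and $d_{g\tau}-d_g=g(d_\tau)$ we obtain
\begin{equation}\label{for_sign}
\nu(g^{-1})=-\nu(g)\qquad\text{and}\qquad \nu(g\tau)\equiv\nu(g)\pmod q\quad(\tau\in I_q).
\end{equation}
Suppose that no prime is totally ramified. Then $\nu(g)=\pm1$ for every generator $g$ of $\Gamma$. The inertia groups generate the cyclic group $\Gamma$, so each Sylow subgroup lies in some $I_q$ with $q$ odd. By the congruence in \eqref{for_sign}, inverting one Sylow component of a generator does not change $\nu$. Inverting the components one after another gives $\nu(g^{-1})=\nu(g)$, which contradicts the first part of \eqref{for_sign}.

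Next we show that every totally ramified prime $p$ satisfies
\begin{equation}\label{for_deg}
2m=\phi(p^a)\qquad\text{for some }a\geq1.
\end{equation}
Write $m=e_0p^s$, where $e_0$ is an odd divisor of $p-1$. If $s\geq1$, then $p-1\mid2m$ by Lemma \ref{lem_cong}. So $e_0=(p-1)/2$, and \eqref{for_deg} holds with $a=s+1$.

Let $s=0$, so that $2m\mid p-1$, and take $g\neq1$ in $\Gamma$. As $m$ is odd, $d_{g^2}/d_g$ is a unit by Lemma \ref{lem_diff} (3), and it is congruent to $1+\xi(g)$ modulo $\fp$. The number $1+g\varepsilon/\varepsilon$ is also a unit, and it is congruent to $2$. By Lemma \ref{lem_cong} (2), it follows that $1+x\in\mu_{2m}$ for every $x\in\mu_m$, including $x=1$. Hence
\begin{equation*}
\mu_m+\mu_m\subset\mu_{2m}.
\end{equation*}
The sets $\mu_m$ and $-\mu_m$ are disjoint. If $2m<p-1$, then Theorem \ref{thm_HP} gives $m^2\leq2m$, which is false. So \eqref{for_deg} holds with $a=1$.

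Now fix a totally ramified prime $p$, and suppose that another prime $q$ ramifies. By Proposition \ref{prop_other}, $q$ is totally ramified, and either $\gcd(pq,m)=1$ or $m=3$. In the first case \eqref{for_deg} gives $p=2m+1=q$, which is absurd. In the second case it gives $\{p,q\}=\{3,7\}$. For $g\neq1$, the unit $1+g\varepsilon/\varepsilon$ is congruent to $2$ at the primes above $3$ and $7$. By Lemma \ref{lem_cong} (2) its norm is congruent to $8$ modulo $21$, so it cannot be $\pm1$.

Thus $p$ is the only ramified prime, and $L$ has degree $\phi(p^a)/2$. By the Kronecker--Weber theorem, $L=\Q(\zeta_{p^a}+\zeta_{p^a}^{-1})$. Since the degree is odd, $p\equiv3\pmod4$.
\end{proof}

\end{document}
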